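\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Endow}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\absloss}{\textsf{Absolute Loss}}
\newcommand{\aon}{\textsf{All-or-Nothing}}

\begin{document}

\title{An Endowment Effect of $\sqrt m$ Clears Every Combinatorial Market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\begin{flushright}
{\em ``A bird in the hand is worth two in the bush''}
\end{flushright}

Ezra, Feldman and Friedler proved that every market with XOS consumers has an endowment equilibrium, under an endowment effect that doubles the value of the owned bundle. For richer valuations over $m$ items, they showed that the necessary inflation factor is $\Omega(\sqrt m)$ and $O(m)$, and left the gap open. We close it, and determine the factor up to an additive error that vanishes with $m$.

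We obtain two main results.
\begin{itemize}[leftmargin=.2in]
\item For {\em arbitrary} monotone valuations, inflation $\alpha$ guarantees an endowment equilibrium with item prices whenever $\alpha(\alpha-1)\ge m$. Given any initial allocation, a polynomial-time algorithm with value and demand queries finds an equilibrium whose welfare is smaller by a factor of at most $m/\alpha+1$. Both bounds are tight up to an additive $1$. If $\alpha(\alpha-1)<m-1$, no effect with non-negative gains guarantees existence, and a welfare loss of $m/\alpha$ is unavoidable.
\item For {\em subadditive} valuations, slightly more inflation gives far more welfare. For every fixed $\varepsilon>0$ and large $m$, inflation $m^{1/2+\varepsilon}$ supports a constant fraction of the optimal welfare. Inflation $\tilde O(\sqrt m)$ supports an $\Omega(1/\log^2 m)$ fraction.
\end{itemize}
\end{abstract}

\section{Introduction}
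\label{sec:intro}

A combinatorial market consists of a set $M$ of $m$ indivisible items and $n$ consumers. Consumer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. At item prices $p$, her utility from a bundle $X$ is $v_i(X)-p(X)$, where $p(X)=\sum_{j\in X}p_j$. An allocation $S=(S_1,\dots,S_n)$ of disjoint bundles has welfare $\SW(S)=\sum_i v_i(S_i)$, and $\OPT$ denotes the maximum welfare.

In a Walrasian equilibrium, all items are sold and each consumer holds a bundle of maximum utility. Such an outcome exists for gross substitutes valuations \cite{KC82}, but can fail to exist as soon as one leaves this class \cite{GS99}.

\paragraph{The endowment effect.}
People value an object more once they own it. Babaioff, Dobzinski and Oren \cite{BDO18} observed that this bias can restore equilibrium, and proved that it does so for submodular valuations. Ezra, Feldman and Friedler \cite{EFF19} (henceforth, Ezra {\em et al.}) developed the framework in which we work. A consumer who owns $X$ values a bundle $Y$ at
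\[
v^X(Y)=v(Y)+g^X(X\cap Y).
\]
The collection of {\em gain functions} $g^X$ is her {\em endowment effect}. An {\em endowment equilibrium} is a pair $(S,p)$ that is a Walrasian equilibrium for the valuations $v_i^{S_i}$. An effect has {\em inflation} $\alpha$ if $v^X(X)\le\alpha\, v(X)$ for all $X$.

\paragraph{How much inflation is needed?}
The main theorem of Ezra {\em et al.} \cite[Theorem 5.1]{EFF19} concerns XOS valuations and the \absloss\ effect, whose inflation is $2$. It turns any allocation into an endowment equilibrium without losing welfare. Beyond XOS, they show that inflation $m+1$ always suffices, and that inflation below $\sqrt{m/2}$ fails even for subadditive valuations \cite[Propositions 7.1 and 7.2]{EFF19}. They pose the gap between these bounds as an open problem. To our knowledge, no sublinear upper bound was known for subadditive valuations.

\subsection{Existence and Welfare for Arbitrary Valutions}

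Our positive results use a scaled version of the \aon\ effect of \cite[Section 5.1]{EFF19}. For $\alpha\ge1$, let $\Endow^\alpha$ be the effect
\[
g^X(Z)=\begin{cases}(\alpha-1)\,v(X)&\text{if } Z=X,\\ 0&\text{otherwise.}\end{cases}
\]
This is the right effect for the question above: an equilibrium for {\em any} effect with inflation $\alpha$ and non-negative gains is also an equilibrium for $\Endow^\alpha$ (see Section~\ref{sec:prelims}). Our first theorem extends the conversion of allocations into equilibria from XOS valuations to all valuations.

\medskip\noindent
{\bf Theorem 1.} [Theorem~\ref{thm:general}]
Let $\alpha(\alpha-1)\ge m$. Given any market and any allocation $S$, one can compute an $\Endow^\alpha$-endowment equilibrium $(S',p)$ with $\SW(S')\ge \SW(S)/(m/\alpha+1)$, in polynomial time and with $O(nm)$ value and demand queries.
\medskip

Neither the hypothesis nor the guarantee can be improved by more than an additive $1$.

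\medskip\noindent
{\bf Theorem 2.} [Proposition~\ref{prop:lower} and Corollary~\ref{cor:threshold}]
If $\alpha(\alpha-1)<m-1$, some market has no $\Endow^\alpha$-endowment equilibrium. The threshold for existence is therefore
\[
\alpha=\sqrt m+\tfrac12+O(m^{-1/2}).
\]
Moreover, no effect with inflation $\alpha$ guarantees an equilibrium with more than an $\alpha/m$ fraction of the optimal welfare.
\medskip

Together with the lower bound of Ezra {\em et al.}, Theorem 1 also shows that the threshold for subadditive valuations is $\Theta(\sqrt m)$.

\subsection{High Welfare for Subadditive Valuations}

By Theorem 2, a constant fraction of the optimal welfare requires linear inflation in general markets. In subadditive markets it requires little more than existence does.

\medskip\noindent
{\bf Theorem 3.} [Theorem~\ref{thm:subadditive} and Corollary~\ref{cor:subadditive}]
Every market with subadditive consumers has an $\Endow^\alpha$-endowment equilibrium with welfare
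\begin{enumerate}
\item $\Omega(\varepsilon^2)\cdot\OPT$ for $\alpha=m^{1/2+\varepsilon}$, where $\varepsilon\in(0,1]$ is fixed and $m$ is large enough;
\item $\Omega(1/\log^2m)\cdot\OPT$ for some $\alpha=O(\sqrt m\log^{12}m)$.
\end{enumerate}

\subsection{Our Techniques}

\noindent{\bf Arbitrary valuations.}
We sell items irrevocably. Let $V$ be the largest marginal value that any consumer has for the set of all unsold items. An item sold at price $V$ will never be contested. A consumer who gains more than $\alpha V/m$ per item from some unsold set can pay $V$ per item out of her endowment gain, so we sell her that set. If there is no such consumer, a price of $\alpha V/m$ already deters everybody. The consumer who attains $V$ can then afford all the unsold items at this price.

\medskip\noindent{\bf Subadditive valuations.}
The last step above gives everything to a single consumer, which may waste most of the welfare. The difficulty in dividing cheap items among many consumers is that each purchase changes what the previous owner wants to buy. We break this cycle with randomness. Each consumer draws her purchase from a smoothed version of her demand. Beforehand she gives up a few items, chosen so that her draw is likely to remain a good response after the others have made theirs. The items she gives up must still be sold, so we pass them along a chain of other consumers until none remain. We then show that independent draws form an exact equilibrium with positive probability.

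\subsection{Summary and Open Problems}

An inflation of about $\sqrt m$ is necessary and sufficient for endowment equilibria to exist in all markets. Between this threshold and $m$, the worst-case welfare loss of the best equilibrium is $m/\alpha$, up to an additive $1$. For subadditive valuations, the loss is constant at every exponent above $1/2$.

\paragraph{Open problems.}
We do not know whether inflation $O(\sqrt m)$ supports a constant fraction of the optimal welfare in subadditive markets. Theorem 3 falls short of this statement, and its proof does not give an efficient algorithm. The leading constant of the subadditive threshold lies between $1/\sqrt2$ and $1$. Finally, our results concern \aon. It remains open whether an $O(\sqrt m)$ multiple of the weaker \absloss\ effect suffices for subadditive valuations.

\section{Comparison to Related Work}
\label{sec:related}

The closest work is \cite{EFF19}, from which we take the model, the \aon\ effect and the question. On XOS markets their theorem remains the better one, since it needs only inflation $2$. They also treat arbitrary valuations with constant inflation, but there the seller may pack items into indivisible bundles. All of our equilibria use item prices. Our negative results use their two-consumer instance and a simplification of it.

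Fu, Kleinberg and Lavi \cite{FKL12} introduced {\em conditional equilibria}, in which the market clears, no consumer wants additional items, and no consumer pays more than her value. Ezra {\em et al.} showed that these are \aon\ equilibria, and our Lemma~\ref{lem:sufficient} is a variant of that observation. Lehmann \cite{Leh18} relaxed conditional equilibria by multiplicative factors, and proved existence with factors that depend on the degree of complementarity of the valuations. Theorem 1 gives a local equilibrium of quality $(1/\alpha,1)$ in his sense, with $\alpha=O(\sqrt m)$, in every market.

Feldman, Shabtai and Wolfenfeld \cite{FSW22} studied {\em two-price equilibria} and related them to endowment equilibria. They bound the {\em discrepancy} (the total difference between the two prices, divided by the welfare) by a constant for subadditive valuations over identical items. For optimal allocations in general markets they bound it by $m$. Discrepancy is an aggregate measure, whereas inflation constrains each consumer separately.

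Several of our tools have earlier sources. Balancing small valuable sets against the grand bundle is the idea behind the $O(\sqrt m)$-approximation algorithms for welfare \cite{LOS02,BN09}. Our contribution there is the pricing rule, which makes the outcome stable and clears the market. Our smoothed demand is a Gibbs distribution, as in the exponential mechanism of McSherry and Talwar \cite{MT07}. Lemma~\ref{lem:robust} looks for a scale at which a subadditive value survives deletions, in the spirit of D\"utting, Kesselheim and Lucier \cite{DKL20}.

\section{Preliminaries: Endowment Effects, Stability and Queries}
\label{sec:prelims}

We write $v(T\mid X)=v(T\cup X)-v(X)$. A valuation is {\em subadditive} if $v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y$. A {\em value query} returns $v(X)$ for a given set $X$. A {\em demand query} returns a maximizer of $v(X)-p(X)$ for given item prices $p$.

\begin{definition}[\cite{EFF19}]
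An endowment effect consists of functions $g^X:2^X\to\mathbb R$, one for each $X\subseteq M$, with $g^X(\emptyset)=0$ and $g^X(Z)\le g^X(X)$ for all $Z\subseteq X$. Given an effect for each consumer, $(S,p)$ is an {\em endowment equilibrium} if $S$ allocates all items and
\[
v_i(S_i)+g_i^{S_i}(S_i)-p(S_i)\ \ge\ v_i(Y)+g_i^{S_i}(S_i\cap Y)-p(Y)\qquad\text{for all $i$ and all } Y\subseteq M.
\]
\end{definition}

Throughout the paper, $\alpha\ge1$ and $\beta=\alpha-1$. For $Y\supseteq S_i$, the gains in the inequality above cancel. For $Y\not\supseteq S_i$, an effect with inflation $\alpha$ and non-negative gains satisfies $g_i^{S_i}(S_i)-g_i^{S_i}(S_i\cap Y)\le\beta v_i(S_i)$, and $\Endow^\alpha$ satisfies this with equality. Hence every equilibrium for such an effect is an $\Endow^\alpha$-endowment equilibrium. This is a case of the stability preservation theorem of \cite{EFF19}.

A set $X$ is {\em outward stable} for consumer $i$ at prices $p$ if $v_i(U\mid X)\le p(U)$ for all $U\subseteq M\setminus X$.

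\begin{lemma}\label{lem:sufficient}
Let $S$ allocate all items, and let $p\ge0$. Suppose that for each consumer $i$ there is a set $R_i$ such that $S_i$ and $R_i$ are both outward stable for $i$, and
\[
p(S_i)\le\alpha\, v_i(S_i)-v_i(R_i).
\]
Then $(S,p)$ is an $\Endow^\alpha$-endowment equilibrium. In particular, the condition holds for $i$ if $S_i$ is outward stable and $p(S_i)\le\beta v_i(S_i)$.
\end{lemma}

\begin{proof}
Outward stability of $S_i$ rules out deviations to sets $Y\supseteq S_i$. Any other set $Y$ yields no gain, so its utility is
\[
v_i(Y)-p(Y)\le v_i(R_i\cup Y)-p(Y\setminus R_i)\le v_i(R_i)\le\alpha\, v_i(S_i)-p(S_i).
\]
The last claim is the case $R_i=S_i$.
\end{proof}

\section{Existence of Endowment Equilibrium in Every Market}
\label{sec:general}

This section proves the following theorem.

\begin{theorem}\label{thm:general}
Let $\alpha(\alpha-1)\ge m$. For every market with monotone valuations and every allocation $S$, Algorithm~\ref{alg:main} returns an $\Endow^\alpha$-endowment equilibrium $(S',p)$ with
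\[
\SW(S')\ge\frac{\SW(S)}{m/\alpha+1}.
\]
It runs in polynomial time and makes $O(nm)$ value and demand queries.
\end{theorem}

We first describe the invariant of the algorithm. A {\em partial outcome} consists of disjoint sets $C_1,\dots,C_n$ and non-negative prices for their items. We call $C_i$ the {\em core} of consumer $i$, and write $L=M\setminus\bigcup_iC_i$ for the set of unsold items.

\begin{definition}\label{def:safe}
A partial outcome is {\em safe} if every consumer $i$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $p(C_i)\le\beta v_i(C_i)$;
\item $v_i(U\cup L\mid C_i)\le p(U)$ for every non-empty $U\subseteq M\setminus(L\cup C_i)$.
\end{enumerate}
\end{definition}

Condition (ii) says that nobody wants items sold to others, even if all the unsold items come with them for free. The empty outcome is safe. In the next two lemmas, we fix a safe partial outcome and let $V=\max_iv_i(L\mid C_i)$.

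\begin{lemma}\label{lem:sell}
Suppose that a consumer $a$ and a set $T\subseteq L$ satisfy $\beta v_a(T\mid C_a)\ge V|T|$. Then adding $T$ to $C_a$ at price $V$ per item gives a safe partial outcome.
\end{lemma}

\begin{proof}
Condition (i) is preserved by the hypothesis. For (ii), let $C'$ and $L'=L\setminus T$ describe the new outcome. Take a non-empty $U\subseteq M\setminus(L'\cup C_i')$, and let $U_0=U\setminus T$. Since $C_i\subseteq C_i'$ and $C_i'\cup U\cup L'\subseteq C_i\cup U_0\cup L$, monotonicity gives
\[
v_i(U\cup L'\mid C_i')\le v_i(U_0\cup L\mid C_i).
\]
If $U_0\neq\emptyset$, the right side is at most $p(U_0)\le p(U)$, because the old outcome is safe. If $U_0=\emptyset$, it is at most $V$, and $U$ contains an item of price $V$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $q=\alpha V/m$, and suppose that $v_i(T\mid C_i)\le q|T|$ for all $i$ and all $T\subseteq L$. Let $h$ be a consumer with $v_h(L\mid C_h)=V$. Then giving $L$ to $h$ at price $q$ per item yields an $\Endow^\alpha$-endowment equilibrium. In particular, a safe partial outcome with $L=\emptyset$ is such an equilibrium.
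\end{lemma}

\begin{proof}
We first check that every core $C_i$ is outward stable for $i$ at the final prices. Let $U\subseteq M\setminus C_i$. If $U\subseteq L$, then $v_i(U\mid C_i)\le p(U)$ by hypothesis. Otherwise, condition (ii) applied to $U\setminus L$ gives $v_i(U\mid C_i)\le p(U\setminus L)\le p(U)$. Together with (i), this is the condition of Lemma~\ref{lem:sufficient} for every $i\ne h$.

The set $C_h\cup L$ is outward stable for $h$, since each non-empty $U$ outside it satisfies
$v_h(U\mid C_h\cup L)\le v_h(U\cup L\mid C_h)\le p(U)$. Moreover,
\[
p(C_h\cup L)\le\beta v_h(C_h)+\alpha V=\alpha\, v_h(C_h\cup L)-v_h(C_h).
\]
So the condition holds for $h$ with $R_h=C_h$.
\end{proof}

Algorithm~\ref{alg:main} applies Lemma~\ref{lem:sell} until it can finish with Lemma~\ref{lem:close}. Steps (A) and (C) suffice for existence. Step (B) uses the initial allocation, and is needed only for the welfare guarantee.

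\begin{algorithm}[ht]
\DontPrintSemicolon
Input: valuations $(v_1,\dots,v_n)$, an allocation $S$, and $\alpha=\beta+1$ with $\alpha\beta\ge m$\;
Set $C_i\gets\emptyset$ for all $i$ (throughout, $L=M\setminus\bigcup_iC_i$)\;
\While{$L\ne\emptyset$}{
 $V\gets\max_i v_i(L\mid C_i)$ and $q\gets\alpha V/m$\;
 \uIf{some $a$ and $T\subseteq L$ satisfy $v_a(T\mid C_a)>q|T|$}{
   (A) add $T$ to $C_a$ at price $V$ per item\;}
 \uElseIf{for some $a$, the set $T=S_a\cap L$ is non-empty and $\beta v_a(T\mid C_a)\ge V|T|$}{
   (B) add $T$ to $C_a$ at price $V$ per item\;}
 \Else{
   (C) choose $h$ with $v_h(L\mid C_h)=V$, and add $L$ to $C_h$ at price $q$ per item\;}
}
\Return{$S'=(C_1,\dots,C_n)$ and $p$}
\caption{Computing an $\Endow^\alpha$-endowment equilibrium for arbitrary valuations.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
{\em Equilibrium.} In step (A) we have $\beta v_a(T\mid C_a)\ge(\alpha\beta/m)V|T|\ge V|T|$. So steps (A) and (B) both keep the outcome safe, by Lemma~\ref{lem:sell}. The algorithm ends either with step (C) or with a safe outcome in which $L=\emptyset$. Lemma~\ref{lem:close} covers both cases.

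{\em Welfare.} Consider the potential
\[
\Phi=\sum_i v_i(S_i\cap L\mid C_i).
\]
It starts at $\SW(S)$ and ends at $0$, and each of its terms lies in $[0,V]$. It suffices to show that a step that raises $\sum_iv_i(C_i)$ by $\gamma$ lowers $\Phi$ by at most $(m/\alpha+1)\gamma$.

In step (A), the term of $a$ drops by at most $\gamma$, because the set $C_a\cup(S_a\cap L)$ does not shrink. The term of another consumer $i$ changes only if $S_i$ meets $T$. There are at most $|T|$ such consumers, so their terms drop by at most $V|T|\le(m/\alpha)\gamma$ in total.

In step (B), only the term of $a$ changes, and it drops by exactly $\gamma$.

In step (C) we have $\gamma=V$. Since step (B) was not available, $\beta v_i(S_i\cap L\mid C_i)\le V|S_i\cap L|$ for every $i$. Hence $\Phi\le mV/\beta$, and
\[
\frac m\beta=\frac m\alpha+\frac m{\alpha\beta}\le\frac m\alpha+1.
\]

{\em Running time.} Every iteration sells an item, so there are at most $m$ iterations. To test (A) for consumer $a$, make a demand query with price $0$ on $C_a$, price $q$ on $L$, and a price above $v_a(M)$ elsewhere. The part of the answer that lies in $L$ maximizes $v_a(T\mid C_a)-q|T|$ over $T\subseteq L$. The rest of an iteration takes $O(n)$ value queries.
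\end{proof}

The first paragraph of the proof applies to any safe starting point. This gives the following corollary, which we use in Section~\ref{sec:subadditive}.

\begin{corollary}\label{cor:extend}
If $\alpha\beta\ge m$, every safe partial outcome extends to an $\Endow^\alpha$-endowment equilibrium $(S',p)$ with $S_i'\supseteq C_i$ for all $i$.
\end{corollary}

\subsection{Matching Negative Results}

The instance in part 3 below is that of \cite[Proposition 7.2]{EFF19}. Parts 1 and 2 use a simplification of it.

\begin{proposition}\label{prop:lower}
Let $m\ge2$, $\alpha\ge1$ and $\delta>0$. Each of the following holds in some market with two consumers and $m$ items, for all endowment effects with inflation $\alpha$.
\begin{enumerate}
\item Every endowment equilibrium has welfare at most $(\alpha/m+\delta)\OPT$.
\item No endowment equilibrium exists, provided that $\alpha^2<m$, or that $\alpha(\alpha-1)<m-1$ and the gains are non-negative.
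\item The valuations are subadditive, and every endowment equilibrium has welfare at most $(1/2+\alpha/m+\delta)\OPT$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let consumer 1 have value $1$ for $M$ and $0$ for all other sets. Let consumer 2 have value $t>\alpha/m$ for every non-empty set. Consider an equilibrium $(S,p)$. If $S_1=M$, then every price is at least $t$, since otherwise consumer 2 would buy an item. Consumer 1 then has utility at most $\alpha-mt<0$, which is impossible. So $S_2\ne\emptyset$ and the welfare is $t$. Taking $t$ close to $\alpha/m$ proves part 1.

Since consumer 1 does not want to add $S_2$, we have $p(S_2)\ge1$. Since consumer 2 has non-negative utility, $\alpha t\ge1$. If $\alpha^2<m$, this fails for $t$ close to $\alpha/m$.

Now suppose that the gains are non-negative. Some item $j$ has $p_j\le p(S_2)/m$. This is clear if $S_2=M$. Otherwise it holds because consumer 1 has non-negative utility, which forces $p(S_1)\le0$. Consumer 2 does not prefer $\{j\}$, so $\alpha t-p(S_2)\ge t-p(S_2)/m$, and hence $(\alpha-1)t\ge1-1/m$. If $\alpha(\alpha-1)<m-1$, this fails for $t$ close to $\alpha/m$. This proves part 2.

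For part 3, let consumer 1 have value $2$ for $M$ and $1$ for every other non-empty set, and take $t$ slightly above $2\alpha/m$. As before, $S_1\ne M$ in every equilibrium. So the welfare is at most $1+t$, while $\OPT\ge2$.
\end{proof}

Solving the two quadratic inequalities in Theorem~\ref{thm:general} and Proposition~\ref{prop:lower} locates the threshold.

\begin{corollary}\label{cor:threshold}
For $m\ge2$, let $\alpha^*(m)$ be the infimum of all $\alpha$ such that every market with $m$ items has an $\Endow^\alpha$-endowment equilibrium. Then
\[
\tfrac12+\sqrt{m-\tfrac34}\ \le\ \alpha^*(m)\ \le\ \tfrac12+\sqrt{m+\tfrac14}.
\]
\end{corollary}

\section{Subadditive Valuations}
\label{sec:subadditive}

By part 3 of Proposition~\ref{prop:lower}, sublinear inflation may cost about half of the welfare in a subadditive market. We now show that the loss stays bounded almost all the way down to the existence threshold.

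\begin{theorem}\label{thm:subadditive}
Let $\ell\ge1$ and $\kappa\ge100\ell^2$ be integers with $\kappa^\ell>m$, and let $\alpha\ge1+\kappa^6\sqrt m$. Every market with subadditive consumers has an $\Endow^\alpha$-endowment equilibrium with welfare at least $\OPT/(64\ell^2)$.
\end{theorem}

\begin{corollary}\label{cor:subadditive}
In subadditive markets, for fixed $\varepsilon\in(0,1]$ and all large $m$, inflation $m^{1/2+\varepsilon}$ supports welfare $\Omega(\varepsilon^2)\cdot\OPT$. Inflation $O(\sqrt m\log^{12}m)$ supports welfare $\Omega(\OPT/\log^2m)$.
\end{corollary}

\begin{proof}
For the first claim, take $\ell=\lceil7/\varepsilon\rceil$ and $\kappa=\lfloor m^{1/\ell}\rfloor+1$. For the second, take $\ell=\lceil\log_2(m+1)\rceil$ and $\kappa=100\ell^2$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:subadditive}. We have not optimized the powers of $\kappa$. If $\OPT=0$, Theorem~\ref{thm:general} suffices, so we scale the valuations to have $\OPT=1$. Set
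\[
B=\kappa^4\sqrt m,\qquad \lambda=B/m,\qquad \tau=\lambda/\kappa.
\]
We will use the relations
\begin{equation}\label{eq:params}
\beta\ge\kappa^2B,\qquad \lambda B=\kappa^8,\qquad e^{-\kappa/2}\le(\kappa m)^{-2}.
\end{equation}
The last one holds because $\ln(\kappa m)\le2\ell\ln\kappa\le2\cdot\frac{\sqrt\kappa}{10}\cdot\frac{\sqrt\kappa}{2}=\kappa/10$.

\subsection{Cores and the Easy Cases}

Fix an optimal allocation $S^*$. Initially, let $C_i$ maximize $v_i(T)-\lambda|T|$ over $T\subseteq S_i^*$. Then, as long as some consumer $i$ and some unsold set $T$ satisfy $v_i(T\mid C_i)>\lambda|T|$, add $T$ to $C_i$. From now on, $C_i$ denotes the final core, $c_i=v_i(C_i)$ its value, and $L$ the set of items outside the cores. By construction,
\begin{equation}\label{eq:core}
c_i\ge\lambda|C_i|,\qquad\text{and}\qquad v_i(T\mid C_i)\le\lambda|T|\quad\text{for all }T\subseteq L.
\end{equation}
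Subadditivity then gives
\begin{equation}\label{eq:marginal}
v_i(T\mid X)\le v_i(T)\le c_i+\lambda|T|\qquad\text{for all }T\subseteq L\text{ and }X\subseteq M.
\end{equation}

We price every core item at $1$. Then $p(C_i)\le c_i/\lambda\le Bc_i$. No value exceeds $1$, so this partial outcome is safe. If $\sum_ic_i\ge1/4$, Corollary~\ref{cor:extend} proves the theorem. We therefore assume that $\sum_ic_i<1/4$. It remains to allocate and price $L$.

\begin{lemma}\label{lem:target}
Let $S'$ allocate all items, with $S_i'\supseteq C_i$ for all $i$, and let $p_j\ge\lambda$ for all $j\in L$. Suppose that every consumer with $S_i'\ne C_i$ satisfies
\[
p(S_i')\le\beta v_i(S_i'),\qquad\text{and}\qquad v_i(U\mid S_i')\le p(U)\quad\text{for all }U\subseteq L\setminus S_i'.
\]
Then $(S',p)$ is an $\Endow^\alpha$-endowment equilibrium.
\end{lemma}

\begin{proof}
The consumers with $S_i'=C_i$ satisfy the same two conditions, by safety and~\eqref{eq:core}. A set $U$ that contains a core item costs at least $1$, which bounds every marginal value. So every $S_i'$ is outward stable, and Lemma~\ref{lem:sufficient} applies.
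\end{proof}

Let $w_i=v_i(S_i^*\cap L)$, and write $w(G)=\sum_{i\in G}w_i$. The initial choice of the cores gives $v_i(Z)\le c_i+\lambda|Z|$ for all $Z\subseteq S_i^*$. Hence
\[
\sum_iv_i(S_i^*\setminus L)\le\sum_ic_i+\lambda|M\setminus L|\le2\sum_ic_i<\tfrac12,
\]
and $\sum_iw_i>1/2$ by subadditivity. Call $i$ {\em eligible} if $1\le|S_i^*\cap L|\le4mw_i$. The other consumers contribute at most $1/4$ to $\sum_iw_i$, so the eligible ones contribute more than $1/4$.

\begin{lemma}\label{lem:fill}
Let $G$ be a set of eligible consumers with $w(G)\ge1/\kappa$. Then $L$ has a partition $(X_i)_{i\in G}$ with $v_i(X_i)\ge w_i$ and $\lambda|X_i|\le2\kappa Bw_i$.
\end{lemma}

\begin{proof}
Give consumer $i$ a capacity of $\lceil\kappa mw_i\rceil$ items. By eligibility, this is at least $|S_i^*\cap L|$ and at most $2\kappa mw_i$. The capacities sum to at least $m$. So we can start from $X_i=S_i^*\cap L$ and place all other items of $L$ within the capacities.
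\end{proof}

By~\eqref{eq:core}, either $c_i=0$ or $c_i\ge\lambda>\kappa^{-\ell}$. We divide the eligible consumers into $\ell+1$ classes: one with $c_i=0$, and one with $c_i\in(\kappa^{-s-1},\kappa^{-s}]$ for each $s=0,\dots,\ell-1$. Some class $N$ has $w(N)\ge1/(8\ell)$. Let $k=|N|$.

Two cases are easy. If $N$ is the class with $c_i=0$, let $G=N$. Otherwise, if $k<5\ell$, let $G$ consist of one consumer of $N$ with $w_i\ge1/(40\ell^2)$. In both cases, distribute $L$ among $G$ by Lemma~\ref{lem:fill}, at price $\lambda$ per item. Each $i\in G$ pays at most $Bc_i+2\kappa Bw_i\le\beta v_i(C_i\cup X_i)$. She wants no further items of $L$: in the first case by~\eqref{eq:marginal}, and in the second because she holds all of them. Lemma~\ref{lem:target} gives an equilibrium with welfare at least $w(G)\ge1/(40\ell^2)$.

In the remaining case, there is a number $c$ such that
\begin{equation}\label{eq:class}
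5\ell\le k\le m,\qquad \max\{\lambda,c/\kappa\}\le c_i\le c\ \text{ for all }i\in N,\qquad kc\le\kappa/4.
\end{equation}
Here $k\le m$ because the cores of $N$ are non-empty and disjoint, and $kc\le\kappa\sum_ic_i$.

\subsection{Smoothed Demand and Robust Subsets}

For $i\in N$ and $A\subseteq L$, write $f_i(A)=v_i(C_i\cup A)$. Given {\em surcharges} $y\in[0,c]^L$, define
\[
u_i(A,y)=\tau\ln\sum_{T\subseteq L}\exp\left(\frac{f_i(A\cup T)-2\lambda|T|-y(T)}{\tau}\right).
\]
The {\em smoothed demand} $\mu_i(A,y)$ is the distribution that picks $T\subseteq L$ with probability proportional to its term in this sum. The set $T$ may intersect $A$. Differentiating gives
\begin{equation}\label{eq:derivative}
\frac{\partial u_i(A,y)}{\partial y_j}=-\Pr_{T\sim\mu_i(A,y)}[j\in T].
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:gibbs}
Let $i\in N$, $A\subseteq L$, $y\in[0,c]^L$ and $T\sim\mu_i(A,y)$. Then:
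\begin{enumerate}[label=(\alph*)]
\item $f_i(A)\le u_i(A,y)\le f_i(A)+2c$.
\item $\lambda\,\E|T|\le4c$.
\item If $y_j=c$, then $\Pr[j\in T]\le3e^{-\kappa}$.
\item With probability at least $1-2me^{-\kappa}$, every $U\subseteq L\setminus T$ satisfies
\[
f_i(A\cup T\cup U)\le f_i(A\cup T)+3\lambda|U|+y(U).
\]
\item For every fixed $D\subseteq A$,
\[
\Pr\big[f_i((A\setminus D)\cup T)<f_i(A\cup T)-\tau\big]\le\frac2\tau\big(u_i(A,y)-u_i(A\setminus D,y)\big).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:robust}
Let $v$ be subadditive and $v(X)>0$. There is a non-empty $Y\subseteq X$ such that $v(Y\setminus Z)\ge v(X)/\ell$ for every $Z\subseteq Y$ with $|Z|\le|Y|/\kappa$.
\end{lemma}

\subsection{Distributing the Remaining Items}

Let $n_r=\lceil k/\kappa^r\rceil$ for $r\ge0$. Then $n_r\le\kappa n_{r+1}$, and $n_r=1$ for $r\ge\ell$. Also,
\[
\sum_{r=1}^{2\ell-1}n_r\le\frac k{\kappa-1}+2\ell\le\frac k2.
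\]
Form disjoint groups $G_1,\dots,G_{2\ell-1}$ of sizes $n_1,\dots,n_{2\ell-1}$ from the consumers of $N$ with the smallest values $w_i$. Let $G_0$ be the rest of $N$. Then $|G_0|\le n_0$ and $w(G_0)\ge1/(16\ell)$. The group $G_0$ will provide the welfare, and the other groups will absorb the items that are given up. Define
\[
b=Bc,\qquad x=\frac{2\kappa^2}B,\qquad
b_i=\begin{cases}b+2\kappa Bw_i&\text{if }i\in G_0,\\ b&\text{if }i\in N\setminus G_0.\end{cases}
\]

We proceed in rounds $r=0,\dots,2\ell-1$. Round $r$ receives a {\em pool} of items $P_r$, where $P_0=L$, and chooses surcharges $y^r\in[0,c]^L$. The {\em weight} of item $j$ before round $r$ is
\[
\pi^r_j=\lambda+\sum_{s<r}y^s_j.
\]
Round $r$ has three steps.

\begin{enumerate}
\item {\bf Split.} Partition $P_r$ into sets $(X_i)_{i\in G_r}$ with $\pi^r(X_i)\le b_i$. For $r=0$, use Lemma~\ref{lem:fill}, and choose $Y_i\subseteq X_i$ by applying Lemma~\ref{lem:robust} to $v_i$. For $r\ge1$, Lemma~\ref{lem:pool} below shows that such a partition exists, and we set $Y_i=X_i$.

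\item {\bf Trim.} For $i\in G_r$, let $\rho_i=f_i(X_i)+2c$, and define an additive penalty on subsets of $X_i$ by
\begin{equation}\label{eq:penalty}
\eta_i(Z)=\frac{\kappa^3}{n_rb}\,\pi^r(Z)+\kappa\rho_i\,\frac{|Z\cap Y_i|}{|Y_i|}.
\end{equation}
The second term is omitted if $Y_i=\emptyset$. Choose sets $Z_i\subseteq X_i$ and surcharges $y^r\in[0,c]^L$ that jointly minimize
\begin{equation}\label{eq:objective}
\sum_{i\in G_r}\Big(u_i(X_i\setminus Z_i,y^r)+\eta_i(Z_i)\Big)+x\cdot y^r(L).
\end{equation}
A minimizer exists by compactness. Each $i\in G_r$ becomes {\em active}, with holding $A_i=X_i\setminus Z_i$ and distribution $\mu_i=\mu_i(A_i,y^r)$. Neither is changed later.

\item {\bf Dismiss.} Every active consumer, from this round or an earlier one, with $y^r(A_i)>b_i$ is dismissed. She is no longer active and keeps only her core. The pool $P_{r+1}$ consists of the holdings of these consumers and the sets $Z_i$ for $i\in G_r$.
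\end{enumerate}

After every round, the new pool and the holdings of the active consumers partition $L$. Since $\OPT=1$ and the sets $C_i\cup X_i$ within one group are disjoint, we have
\begin{equation}\label{eq:range}
\sum_{i\in G_r}\rho_i\le1+2kc\le\kappa.
\end{equation}

\begin{lemma}\label{lem:trim}
The choices made in the trimming step of round $r$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item $u_i(A_i,y^r)-u_i(A_i\setminus D,y^r)\le\eta_i(D)$ for all $i\in G_r$ and $D\subseteq A_i$.
\item $|Z_i\cap Y_i|\le|Y_i|/\kappa$ for all $i\in G_r$, and $\sum_{i\in G_r}\pi^r(Z_i)\le n_rb/\kappa^2$.
\item $y^r(L)\le n_rb/\kappa^2$.
\item $\sum_{i\in G_r}\Pr_{T\sim\mu_i}[j\in T]\le x$ for all $j\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part compares the minimizer of~\eqref{eq:objective} with another feasible choice.

Replacing $Z_i$ by $Z_i\cup D$ gives (a).

Replacing $Z_i$ by $\emptyset$ gives $\eta_i(Z_i)\le u_i(X_i,y^r)-u_i(A_i,y^r)\le\rho_i$, by Lemma~\ref{lem:gibbs}(a). Both terms of $\eta_i(Z_i)$ are thus at most $\rho_i$. With~\eqref{eq:range}, this gives (b).

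Replacing $y^r$ by $0$ raises each $u_i$ by at most $2c$, again by Lemma~\ref{lem:gibbs}(a). So $x\cdot y^r(L)\le2cn_r$, which is (c).

For (d), if $y^r_j<c$, then the derivative of~\eqref{eq:objective} with respect to $y^r_j$ is non-negative, and we apply~\eqref{eq:derivative}. If $y^r_j=c$, then Lemma~\ref{lem:gibbs}(c) and~\eqref{eq:params} bound the sum by $3me^{-\kappa}\le2/(\kappa^2\sqrt m)=x$.
\end{proof}

Let $I$ be the set of consumers who are active after the last round, and let $\pi=\pi^{2\ell}$.

\begin{lemma}\label{lem:pool}
Every splitting step can be carried out. At the end, the sets $(A_i)_{i\in I}$ partition $L$, and $\pi(A_i)\le(2\ell+1)b_i$ for all $i\in I$. Moreover, $w(I\cap G_0)\ge1/(32\ell)$.
\end{lemma}

\begin{proof}
A consumer receives weight at most $b_i$, and each round that she survives adds at most $b_i$ to the weight of her holding. This gives the bound on $\pi(A_i)$. It also shows that a consumer dismissed in round $r$ has $\pi^r(A_i)\le2\ell b_i$.

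Suppose that round $r$ has been carried out. Holdings are disjoint, so the numbers $b_i$ of the consumers dismissed in this round sum to at most $y^r(L)$. By Lemma~\ref{lem:trim}(b) and (c),
\[
\pi^{r+1}(P_{r+1})\le\sum_{i\in G_r}\pi^r(Z_i)+2\ell\,y^r(L)+y^r(L)\le(2\ell+2)\frac{n_rb}{\kappa^2}\le\frac{n_{r+1}b}2.
\]
Each single item has weight at most $(2\ell+1)c\le b/2$. Place the items of $P_{r+1}$ one at a time in the lightest of $n_{r+1}$ parts. The lightest part always has weight at most $b/2$, so no part exceeds $b$. This provides the next split.

For $r\ge\ell$ we have $n_r=1$, so $y^r(L)\le b$ and nobody is dismissed. The single consumer of $G_r$ has $Y_i=X_i=P_r$, and Lemma~\ref{lem:trim}(b) gives $|P_{r+1}|\le|P_r|/\kappa$. There are $\ell$ such rounds and $\kappa^\ell>m$, so $P_{2\ell}=\emptyset$.

Finally, Lemma~\ref{lem:trim}(c) and~\eqref{eq:class} give
\begin{equation}\label{eq:surcharge}
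\sum_ry^r(L)\le\frac{2\ell\,kcB}{\kappa^2}\le B.
\end{equation}
So the dismissed consumers of $G_0$ satisfy $\sum2\kappa Bw_i\le B$. They account for at most $1/(2\kappa)\le1/(32\ell)$ out of $w(G_0)\ge1/(16\ell)$.
\end{proof}

\subsection{Sampling an Equilibrium}

Draw $T_i\sim\mu_i$ independently for all $i\in I$. Let
\[
D_i=A_i\cap\bigcup_{a\in I\setminus\{i\}}T_a
\]
be the set of items that the others take from $i$. The set $D_i$ is independent of $T_i$.

\begin{lemma}\label{lem:sample}
With positive probability, all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item The sets $T_i$ are pairwise disjoint.
\item $\pi(T_i)\le b$ for all $i\in I$.
\item $f_i(A_i\cup T_i\cup U)\le f_i(A_i\cup T_i)+3\pi(U)$ for all $i\in I$ and $U\subseteq L\setminus T_i$.
\item $f_i((A_i\setminus D_i)\cup T_i)\ge f_i(A_i\cup T_i)-\tau$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
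Let $\sigma_j=\sum_{i\in I}\Pr[j\in T_i]$, and let $\bar x=2\ell x=4\ell\kappa^2/B$. Lemmas~\ref{lem:trim}(d) and~\ref{lem:gibbs}(b) give
\[
\sigma_j\le\bar x\quad\text{for all }j\in L,\qquad\text{and}\qquad\lambda\sum_{j\in L}\sigma_j\le4kc\le\kappa.
\]

By independence, (i) fails with probability at most $\sum_j\sigma_j^2\le\bar x\kappa/\lambda=4\ell\kappa^{-5}\le1/\kappa$.

By~\eqref{eq:surcharge}, $\E\sum_i\pi(T_i)=\sum_j\sigma_j\pi_j\le\kappa+\bar xB\le\kappa^3$. Since $b\ge B\lambda=\kappa^8$, Markov's inequality shows that (ii) fails with probability at most $1/\kappa$.

We have $3\lambda|U|+y^r(U)\le3\pi(U)$ for every $r$. By Lemma~\ref{lem:gibbs}(d), (iii) fails with probability at most $2m^2e^{-\kappa}\le1/\kappa$.

For (iv), condition on $D_i$ and apply Lemmas~\ref{lem:gibbs}(e) and~\ref{lem:trim}(a). A union bound shows that (iv) fails with probability at most $\frac2\tau\sum_{i\in I}\E\,\eta_i(D_i)$. Every item lies in $D_i$ with probability at most $\bar x$. We bound the contributions of the two terms of~\eqref{eq:penalty} to this sum of expectations.
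\begin{itemize}
\item The second terms contribute at most $\sum_i\kappa\rho_i\bar x\le2\ell\kappa^2\bar x$, by~\eqref{eq:range}.
\item For $r\ge1$, the first terms of $G_r$ contribute at most $\kappa^3\bar x$, since each of its $n_r$ consumers has $\pi^r(A_i)\le b$.
\item The first terms of $G_0$ contribute at most $\frac{\kappa^3}{kb}\lambda\sum_j\sigma_j\le4\kappa^3/B$, since $\pi^0_j=\lambda$ and the holdings are disjoint.
\end{itemize}
The total is at most $4\ell\kappa^3\bar x+4\kappa^3/B=(16\ell^2\kappa^5+4\kappa^3)/B\le\kappa^6/B$. So (iv) fails with probability at most $2\kappa^7/(\lambda B)=2/\kappa$.

The four failure probabilities sum to at most $5/\kappa<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadditive}]
Only the case~\eqref{eq:class} remains. Fix sets $T_i$ as in Lemma~\ref{lem:sample}. Let
\[
S_i'=C_i\cup(A_i\setminus D_i)\cup T_i\quad\text{for }i\in I,\qquad S_i'=C_i\quad\text{for }i\notin I,
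\]
and let $p_j=4\pi_j$ for $j\in L$. The holdings partition $L$ and the sets $T_i$ are disjoint, so $S'$ is a partition of $M$. We check the two conditions of Lemma~\ref{lem:target} for each $i\in I$.

{\em Stability.} For a non-empty $U\subseteq L\setminus S_i'$, properties (iii) and (iv) give
\[
v_i(S_i'\cup U)\le f_i(A_i\cup T_i\cup U)\le v_i(S_i')+\tau+3\pi(U)\le v_i(S_i')+p(U).
\]

{\em Payment.} We have $v_i(S_i')\ge c_i\ge c/\kappa$. For $i\in G_0$, Lemma~\ref{lem:trim}(b) and the choice of $Y_i$ also give $f_i(A_i)\ge v_i(Y_i\setminus Z_i)\ge w_i/\ell$. Since $f_i(A_i)\ge c_i\ge\lambda\ge2\tau$, property (iv) implies
\begin{equation}\label{eq:value}
v_i(S_i')\ge f_i(A_i)-\tau\ge\frac{w_i}{2\ell}\qquad\text{for }i\in I\cap G_0.
\end{equation}
Hence $b_i\le(4\ell+1)\kappa B\,v_i(S_i')$ for every $i\in I$. By Lemma~\ref{lem:pool} and property (ii),
\[
p(S_i')\le Bc_i+4(2\ell+2)b_i\le(1+80\ell^2\kappa)B\,v_i(S_i')\le\kappa^2B\,v_i(S_i')\le\beta v_i(S_i').
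\]

So $(S',p)$ is an $\Endow^\alpha$-endowment equilibrium. By~\eqref{eq:value} and Lemma~\ref{lem:pool}, its welfare is at least $w(I\cap G_0)/(2\ell)\ge1/(64\ell^2)$.
\end{proof}

\appendix
\section{Missing Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gibbs}]
Consider the sum that defines $u_i(A,y)$. The term of $T=\emptyset$ equals $e^{f_i(A)/\tau}$. By~\eqref{eq:marginal} and $\lambda/\tau=\kappa$, the term of any $T$ is at most
\[
e^{(f_i(A)+c-y(T))/\tau}\,e^{-\kappa|T|}.
\]
By~\eqref{eq:params},
\begin{equation}\label{eq:sum}
\sum_{T\subseteq L}e^{-\kappa|T|/2}\le(1+e^{-\kappa/2})^m\le e.
\end{equation}
Therefore $f_i(A)\le u_i(A,y)\le f_i(A)+c+\tau$. Since $\tau\le c$, this proves (a). Writing $\mu(T)$ for the probability of $T$, we also get
\begin{equation}\label{eq:point}
\mu(T)\le e^{(c-y(T))/\tau}\,e^{-\kappa|T|}.
\end{equation}

For (b), Jensen's inequality, \eqref{eq:point} and~\eqref{eq:sum} give
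\[
e^{\kappa\,\E|T|/2}\le\E\,e^{\kappa|T|/2}\le e^{c/\tau+1}\le e^{2c/\tau}.
\]
Taking logarithms yields $\lambda\,\E|T|\le4c$.

For (c), every $T$ that contains $j$ has $\mu(T)\le e^{-\kappa|T|}$, by~\eqref{eq:point}. By~\eqref{eq:sum}, these probabilities sum to at most $e\cdot e^{-\kappa}$.

For (d), fix a non-empty $U\subseteq L$. If $T$ is disjoint from $U$ and violates the inequality, then $\mu(T)\le e^{-\kappa|U|}\mu(T\cup U)$. The map $T\mapsto T\cup U$ is injective on sets disjoint from $U$. So a violation for this $U$ has probability at most $e^{-\kappa|U|}$. Summing over non-empty $U$ gives at most $(1+e^{-\kappa})^m-1\le2me^{-\kappa}$.

For (e), let $\Delta=f_i(A\cup T)-f_i((A\setminus D)\cup T)$ and $d=u_i(A,y)-u_i(A\setminus D,y)$. By monotonicity, $\Delta\ge0$. By the definition of the smoothed demand, $\E\,e^{-\Delta/\tau}=e^{-d/\tau}$. Hence
\[
(1-e^{-1})\Pr[\Delta>\tau]\le\E\big[1-e^{-\Delta/\tau}\big]=1-e^{-d/\tau}\le d/\tau.
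\]
Since $1-e^{-1}\ge1/2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Suppose that no such set exists, and let $Y^0=X$. As long as $Y^s$ is non-empty, it has a subset $Y^{s+1}$ with $|Y^{s+1}|\le|Y^s|/\kappa$ and $v(Y^s\setminus Y^{s+1})<v(X)/\ell$. Since $\kappa^\ell>m$, this sequence reaches the empty set within $\ell$ steps. So $X$ is the union of at most $\ell$ sets, each of value less than $v(X)/\ell$. This contradicts subadditivity.
\end{proof}

\end{document}
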